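# Elliptic Fibrations: Ogg–Shafarevich Theory in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $S$ be a regular integral excellent scheme with function field $K$, and let $A$ be an elliptic curve over $K$. Genus one fibrations over $S$ with jacobian $A$ are described birationally by the group $WC(A)=H^1(K,A)$. Those which acquire a rational section on an étale neighbourhood of every point form the Tate–Shafarevich group $Ш_S(A)$. For a curve $S$, this group was studied by Ogg [23] and Shafarevich [24], and identified with a Brauer group by Artin and Grothendieck [13, III §4]. Here we compute it exactly, with no condition on the dimension, the characteristic or the singular fibres.

Dolgachev and Gross [9] extended the theory to fibrations having a regular flat model. Their main global result [9, Theorem 2.24] concerns a Miranda model $X\to S$ of $A$. This is a non-singular threefold, flat over a projective surface in characteristic zero, whose discriminant has normal crossings with collisions from a fixed list. They obtain an exact sequence
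$$0\to \mathrm{Br}(X)/\mathrm{Br}(S)\to Ш_S(A)\to G\to 0 \tag{1}$$
with $G$ finite. The corank of $Ш_S(A)$ is therefore $\tau(X)-\tau(S)$, where $\tau=b_2-\rho$. To reach such a model one usually has to blow up $S$, which can change the group.

Gross [12] continued this work for multiple fibres along curves. Nakayama [22] treated complex bases of any dimension with normal crossing discriminant, and we claim no novelty for the corank in that case. Engel, Filipazzi, Greer, Mauri and Svaldi [10] determine the structure of a variant defined away from codimension two, for abelian fibrations of $K$-trivial varieties. Comparisons with Brauer groups directed at the Tate conjecture appear in [11]. To our knowledge, none of these works gives the group exactly for arbitrary singular fibres.

In §1 we apply the Leray spectral sequence, as in [13] and [9], but to the smooth locus of a Weierstrass model $W$, which always exists. Let $B_w$ be the Brauer group of the regular locus of the strict localization of $W$ at $w$. Theorem 1.4 states that
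$$Ш_S(A)\cong\ker\Big(\mathrm{Br}(W_{reg})/\mathrm{Br}(S)\to\prod_{w\in \mathrm{Sing}\,W}B_w\Big).$$

In §2 we interpret the whole group $\mathrm{Br}(W_{reg})/\mathrm{Br}(S)$. If $W$ is minimal and $30$ is invertible, it is the group of torsors which are locally trivial in codimension one. This fails in each of the characteristics $2$, $3$ and $5$.

In §3 we find both the corank and the finite part of $Ш_S(A)$ over any non-singular complex projective base. The corank formula of [9] holds whenever the minimal Weierstrass model has rational singularities. In general it needs a correction, which we determine. We also identify the group $G$ in (1).

In §4 we answer a question left open in [9, §0 and Remark 2.22]: must an element of $Ш_S(A)$ have a relatively minimal model with no multiple fibre, even over collisions of type $IV+I_0^*$? Over $\mathbf C$ it must, in every dimension and for every normal crossing discriminant. For an arbitrary discriminant there is always a non-singular model without multiple fibres, but there need not be a relatively minimal one.

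Finally, in §5 we apply the results to nodal threefolds, obtaining identifications conjectured in [15].

Our notation is as follows.

- $S^{(1)}$: the set of points of codimension one.
- $i:\operatorname{Spec}K\to S$: the generic point.
- $Y(\bar y)$: the strict localization of a scheme $Y$ at $y$.
- $K_{\bar s}$: the function field of $S(\bar s)$.
- $Y_{reg}$: the regular locus of $Y$.
- $X^\#$: the locus where $X\to S$ is smooth.
- $X_V$: the base change $X\times_SV$.
- $\mathrm{Br}(Y)=H^2(Y,\mathbf G_m)$.
- $\sigma:S\to W^\#$: the zero section of a Weierstrass model.

Cohomology is étale, except that from §3 on, the coefficients $\mathbf Z$ and $\mathbf Q$ refer to the classical topology.

## §1. The Tate–Shafarevich Group.

We have $Ш_S(A)=H^1(S,i_*A)$ by [9, §1]. We need two known facts.

**Proposition 1.1.**

*a) If $Y$ is regular, integral and noetherian, then $\mathrm{Br}(Y)$ is a torsion group contained in the Brauer group of the function field. It is unchanged by removing a closed subset of codimension at least two.*

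*b) If $S$ is strictly local and $X\to S$ is flat and projective with one-dimensional fibres, then $H^2(X,\mathbf G_m)$ and $H^3(X,\mathbf G_m)$ are torsion free.*

Proof. See [13, II §1] and [8] for a), and [9, Propositions 1.3 and 1.4] for b). •

**Definition 1.2.** *A model $X\to S$ of $E\in WC(A)$ is* tight *if it is flat and projective, all its fibres are geometrically reduced, and its fibres over $S^{(1)}$ are geometrically integral. We put*
$$B_x=\mathrm{Br}(X(\bar x)_{reg}),\qquad \mathrm{Br}^0(X)=\ker\Big(\mathrm{Br}(X_{reg})\to\prod_{x\in X}B_x\Big).$$

For a tight model, $X-X^\#$ is finite over $S$ and has codimension at least two in $X$. Since $X$ is Cohen–Macaulay, it is normal. At regular points, $B_x=0$.

Every $A$ has a tight model. Take a Weierstrass equation over $K$ and a divisor $D$ such that its coefficients satisfy $a_j\in H^0(S,\mathcal O(jD))$. These data define a Weierstrass model $W\to S$, whose fibres are geometrically integral plane cubics.

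**Proposition 1.3.** *Let $S$ be strictly local and $X$ tight. Then restriction gives an isomorphism $\mathrm{Br}(X_{reg})\cong\bigoplus_x B_x$, where $x$ runs over the non-smooth points of the closed fibre.*

Proof. Put $Z=X-X^\#$ and $U_x=X(\bar x)\times_XX^\#$. By purity, $\mathrm{Br}(X_{reg})=\mathrm{Br}(X^\#)$ and $B_x=\mathrm{Br}(U_x)$.

Since $Z$ is finite over $S$, it is a disjoint union of strictly local schemes $Z_x$, and $Z\times_XX(\bar x)=Z_x$. Excision [19, III 1.27] and passage to the limit give, for $q\ge2$,
$$H^q_Z(X,\mathbf G_m)=\bigoplus_x H^q_{Z_x}(X(\bar x),\mathbf G_m)=\bigoplus_x H^{q-1}(U_x,\mathbf G_m).$$
We obtain an exact sequence
$$\mathrm{Pic}(X^\#)\to\bigoplus_x\mathrm{Pic}(U_x)\to H^2(X,\mathbf G_m)\to \mathrm{Br}(X^\#)\to\bigoplus_x B_x\to H^3(X,\mathbf G_m).$$

We claim that the first map is onto. A class in $\mathrm{Pic}(U_x)$ is represented by a divisor avoiding the finitely many generic points of the closed fibre of $X(\bar x)$. Let $D\subset X(\bar x)$ be the closure of one of its components. It meets the closed fibre only at $x$, so it is finite over the henselian scheme $S$. The map $D\to X$ is then finite and unramified, with one point over $x$ and no residue extension there. Hence it is a closed immersion. Its image is strictly local, so it pulls back to $D$ on $X(\bar x)$ and misses the other non-smooth points of the closed fibre. This proves the claim.

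Thus $H^2(X,\mathbf G_m)$ embeds in a torsion group, and it vanishes by Proposition 1.1 b). The last map vanishes too, since its source is torsion and its target is torsion free. •

**Theorem 1.4.** *Let $S$ be any regular integral excellent scheme.*

*a) If $X$ is a tight model of $E\in WC(A)$, then $E\in Ш_S(A)$ and there is an exact sequence*
$$\mathrm{Br}(S)\to \mathrm{Br}^0(X)\to Ш_S(A)/\langle E\rangle\to H^3(S,\mathbf G_m).$$

*b) For every Weierstrass model $W$ of $A$, there is a natural isomorphism*
$$Ш_S(A)\cong \mathrm{Br}^0(W)/\mathrm{Br}(S).$$

Proof. The map $g:X^\#\to S$ is smooth and surjective. It has sections étale locally, so $E\in Ш_S(A)$. Normality of $X$ gives $g_*\mathbf G_m=\mathbf G_m$.

Let $V\to S$ be étale and connected, and suppose that $g$ has a section over $V$. The vertical prime divisors of the regular scheme $X^\#_V$ are exactly the pull-backs of the prime divisors of $V$. Therefore
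$$\mathrm{Pic}(X^\#_V)/\mathrm{Pic}(V)=\mathrm{Pic}(E_{K(V)})=\mathrm{Pic}_{E/K}(K(V)).$$
It follows that $R^1g_*\mathbf G_m=i_*\mathrm{Pic}_{E/K}$, and the degree gives an exact sequence
$$0\to i_*A\to R^1g_*\mathbf G_m\to\mathbf Z\to0.$$
The boundary of $1$ is the class of $\mathrm{Pic}^1_{E/K}=E$, and $H^1(S,\mathbf Z)=0$. Hence
$$H^1(S,R^1g_*\mathbf G_m)=Ш_S(A)/\langle E\rangle.$$
Proposition 1.3 computes the stalks of $R^2g_*\mathbf G_m$. It shows that $\mathrm{Br}^0(X)$ is the kernel of $\mathrm{Br}(X^\#)\to H^0(S,R^2g_*\mathbf G_m)$. The Leray spectral sequence for $g$ now gives a).

For $X=W$, the section $\sigma$ makes each map $H^q(S,\mathbf G_m)\to H^q(W^\#,\mathbf G_m)$ injective. So the first map in a) is injective and the last is zero. This gives b). •

When $X$ is regular, this theorem is contained in [9, 1.16 and 1.17]. Proposition 1.3 is what allows arbitrary singularities, and hence arbitrary $A$.

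## §2. Local Triviality in Codimension One.

Let $Ш^1_S(A)$ be the group of torsors having a $K_{\bar s}$-point for all $s\in S^{(1)}$. It is the union of the groups $Ш_{S-T}(A)$, where $T$ is closed of codimension at least two. Apply Theorem 1.4 to each $S-T$. Since the vanishing of a section of an étale sheaf is an open condition, purity gives
$$Ш^1_S(A)=\ker\Big(\mathrm{Br}(W^\#)/\mathrm{Br}(S)\to\prod_{s\in S^{(1)}}\mathrm{Br}(W^\#_{S(\bar s)})\Big). \tag{2}$$
We now study the local groups in (2). The residue fields involved may be imperfect.

**Lemma 2.1.** *Let $O$ be a strictly local normal noetherian domain of dimension two. Suppose its maximal ideal is generated by elements $x,y,z$ with $xy=z^n$. Then its punctured spectrum $U$ has $\mathrm{Br}(U)=0$.*

Proof. Put
$$O'=O[u,v]/(u^n-x,\ v^n-y,\ uv-z),$$
graded by $\mathbf Z/n$ with $\deg u=1$ and $\deg v=-1$. This is the base change of $\mathbf Z[u,v]$ along a map from its degree zero part to $O$. So $O'$ is finite over $O$, with degree zero part $O$. It is local of dimension two with maximal ideal $(u,v)$, hence regular.

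As $U$ is regular of dimension one, a class in $\mathrm{Br}(U)$ is represented by an Azumaya algebra $\mathcal A$. Let $\Lambda$ be the graded algebra of sections of its pull-back to the punctured spectrum of $O'$. It is reflexive, hence free. It is Azumaya, because the determinant of $\Lambda\otimes\Lambda^{op}\to\mathrm{End}(\Lambda)$ is a unit in codimension one. Its closed fibre is a matrix algebra $M_m(k)$, with $k$ separably closed, and the grading defines a homomorphism $\mu_n\to PGL_m$.

Pulling back $GL_m$ gives a central extension of $\mu_n$ by $\mathbf G_m$. Its commutator pairing is trivial on the connected part of $\mu_n$, since the Cartier dual of $\mu_n$ is étale. It is alternating on the cyclic étale quotient, so it vanishes. The extension is therefore commutative, hence diagonalizable. Consequently $M_m(k)$ has an idempotent of rank one and degree zero.

Since $O$ is henselian, this idempotent lifts to the finite $O$-algebra $\Lambda_0=H^0(U,\mathcal A)$. The lift has rank one everywhere, so $\mathcal A$ is split. •

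**Lemma 2.2.** *Let $Q$ be an excellent regular strictly local ring of dimension two, with $2$ invertible. If $h\in Q$ is reduced of multiplicity two, then Lemma 2.1 applies to $Q[y]/(y^2-h)$.*

Proof. Completing a square, we find parameters $x,z$ with $h=ux^2+\gamma z^n$, where $u$ is a unit and $n=2$. If $\gamma$ is not a unit, write $\gamma=\beta x+\gamma'z$. Replacing $x$ by $x+\beta z^n/(2u)$ gives an expression of the same form with $n+1$ in place of $n$.

This process stops. Otherwise $h$ would be a unit times a square in $\hat Q$, which is impossible since $Q/(h)$ is reduced and excellent. When $\gamma$ is a unit, we have $\gamma^{-1}(y-\sqrt u\,x)(y+\sqrt u\,x)=z^n$. •

A Weierstrass model is *minimal* if it is so at every point of $S^{(1)}$. When $6$ is invertible, a minimal model exists. It is given locally by $y^2=x^3+ax+b$, with $v(a)\le3$ or $v(b)\le5$ along every prime divisor.

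**Theorem 2.3.** *Suppose that $30$ is invertible on $S$ and that $W$ is minimal. Then*
$$Ш^1_S(A)\cong \mathrm{Br}(W_{reg})/\mathrm{Br}(S).$$
*In particular, if $S$ is strictly local and the closed fibre has a singular point $w$, then $Ш^1_S(A)\cong B_w$.*

Proof. The second statement follows from the first and Proposition 1.3. By (2), it remains to prove that $\mathrm{Br}(W^\#)=0$ when $S=\operatorname{Spec}R$, with $R$ a strictly local discrete valuation ring. Let $t$ be a uniformizer and $p$ the residue characteristic.

By Proposition 1.3 we may assume that $W$ has a singular point $w$, and we must show that $B_w=0$. The strict local ring at $w$ is $O=Q[y]/(y^2-h)$, where $h=x^3+ax+b$ and $Q$ is a henselization of $R[x]$. If $h$ has multiplicity two, Lemma 2.2 applies. Otherwise $v(a)\ge2$, $v(b)\ge3$, and the reduction is additive.

The group $\mathrm{Br}(W^\#)$ vanishes along $\sigma$, so it embeds in $\mathrm{Br}(A)/\mathrm{Br}(K)=H^1(K,A)$. For $\ell\ne p$, the $\ell$-primary part of $H^1(K,A)$ is a quotient of $H^1(K,A[\ell^\infty])$. The latter group is dual to the inertia invariants of $T_\ell A$, which vanish for additive reduction. Thus $B_w$ is $p$-primary, and is zero if $p=0$.

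By restriction and corestriction, it now suffices to find a finite normal cover of $O$, of degree dividing $240$, whose punctured spectrum has trivial Brauer group.

Suppose first that $v(a)=2$ or $v(b)=3$. Then $t^{-3}h(tX)$ has a simple root modulo $t$. Hence $h=zh_2$, where $z=x-\xi t$, and $h_2\in(x,t)^2$ is a unit times $t^2$ modulo $z$. In the regular ring $Q'=Q[\sqrt z]$, the element $h_2$ is reduced of multiplicity two. Putting $y=y'\sqrt z$ makes $Q'[y']/(y'^2-h_2)$ a double cover of $O$, and Lemma 2.2 applies to it.

By minimality, three cases remain. In two of them, $v(b)=m\in\{4,5\}$ and
$$h=x^3+\alpha t^{m-1}x+ut^m.$$
Here and below $u,u_1,u_2$ are units. Setting $z=t+\alpha x/(mu)$ gives
$$h=u_1x^3+\beta x^2z^{m-2}+uz^m.$$
Since $2m-4\ge m$, replacing $x$ by $x+\beta z^{m-2}/(3u_1)$ gives $h=u_1x^3+u_2z^m$.

In the last case, $v(a)=3$ and $v(b)\ge5$. By Hensel's lemma, $h$ has a root in $t^2R$. Translating it to zero gives $h=x(x^2+\alpha t^2x+ut^3)$. With $z=t+\alpha x/(3u)$ this becomes $x(u_1x^2+uz^3)$.

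After rescaling the parameters, $h$ is therefore one of
$$x^3+z^4,\qquad x^3+xz^3,\qquad x^3+z^5.$$
We now use Klein's invariants, as in [2] and [7]. Over a finite étale extension $\Lambda$ of $\mathbf Z[1/30]$, the ring $\Lambda[x,y,z]/(y^2-h)$ is $\Lambda[\xi_1,\xi_2]^\Gamma$. Here $\Gamma$ is binary polyhedral of order $24$, $48$ or $120$, and acts freely away from the origin. The strictly local ring $O$ is a $\Lambda$-algebra, so we can form
$$O\otimes_{\Lambda[\xi_1,\xi_2]^\Gamma}\Lambda[\xi_1,\xi_2].$$
This ring is finite of degree $|\Gamma|$ over $O$ and has maximal ideal $(\xi_1,\xi_2)$. It is therefore regular, and its punctured spectrum has trivial Brauer group by purity. •

*Example 2.4.* The theorem fails over surfaces in each characteristic $p=2,3,5$. Over $\overline{\mathbf F}_p(t)$, consider respectively
$$y^2+t^2xy=x^3+t^5,\qquad y^2=x^3+t^2x^2+t^4,\qquad y^2=x^3+t^4x+t^5.$$
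These equations are minimal at $t=0$, of types $II^*$, $IV^*$, $II^*$. Their singularities are the points $E_8^2$, $E_6^1$, $E_8^1$, whose wild covers were found by Artin [2].

The Hasse invariants are $H=t^2,\ t^2,\ 2t^4$. They are $(p-1)$-th powers, so the Verschiebung $V:A^{(p)}\to A$ is a $\mathbf Z/p$-torsor $\chi$. Rescale the coordinates of $A^{(p)}$ by $(u^2,u^3)$ with $u=t^2,\ t^2,\ t^4$, first translating $y$ by $t^5$ if $p=2$. We get the integral equations
$$y^2+t^2xy=x^3+tx,\qquad y^2=x^3+t^2x^2+1,\qquad y^2=x^3+t^4x+t.$$
Their invariant differential is $u\omega^{(p)}$, while $V^*\omega=H\omega^{(p)}$. So the extension of $V$ to the smooth loci, given by the Néron property, is étale. It follows that $\chi$ extends to $W^\#$ over a neighbourhood $S_0$ of $t=0$.

The fibre at $t=0$ of the minimal regular model is simply connected, whereas $A^{(p)}$ is geometrically connected. By purity of the branch locus, $\chi$ must ramify along some component $D$ of that fibre.

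Now take $S=S_0\times\mathbf G_m$, with coordinate $\lambda$ on the second factor. The cyclic algebra $(\chi,\lambda)$ lies in $\mathrm{Br}(W^\#\times\mathbf G_m)$. Let $F$ be the fraction field of the strict local ring at the generic point of $D\times\mathbf G_m$. Then $\chi$ defines an extension $F'/F$ of degree $p$. Its residue field is the separable closure of a field $\kappa(\lambda)$, with $\lambda$ transcendental over $\kappa$. The Galois group acts trivially on this residue field, so norms of units reduce to $p$-th powers. Hence $\lambda$ is not a norm, and $(\chi,\lambda)$ is non-zero over $F$. By (2), it does not come from $Ш^1_S(A)$.

## §3. The Corank and the Finite Part.

From now on the ground field is $\mathbf C$ and $W$ is minimal. In this section $S$ is a non-singular projective variety of any dimension. We fix a projective resolution $\pi:X\to W$ which is an isomorphism over $W_{reg}$. It need not be flat over $S$.

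For a non-singular variety $Y$, let $T(Y)\subseteq H_2(Y,\mathbf Z)$ be the annihilator of the classes of algebraic divisors, and let $\tau(Y)$ be its rank. The Kummer sequence gives
$$\mathrm{Br}(Y)=\mathrm{Hom}(H_2(Y,\mathbf Z),\mathbf Q/\mathbf Z)\big/\big(\mathrm{Pic}(Y)\otimes\mathbf Q/\mathbf Z\big).$$
The group $H_2(Y,\mathbf Z)/T(Y)$ is free, and its rational dual is spanned by divisor classes. Therefore
$$\mathrm{Br}(Y)=\mathrm{Hom}(T(Y),\mathbf Q/\mathbf Z), \tag{3}$$
and there is a functorial exact sequence
$$0\to(\mathbf Q/\mathbf Z)^{\tau(Y)}\to \mathrm{Br}(Y)\to H^3(Y,\mathbf Z)_{tors}\to0. \tag{4}$$

For a closed point $w\in W$, let $L_w$ be the regular part of a small conical neighbourhood of $w$. Let $T_w\subseteq H_2(L_w,\mathbf Z)$ be the annihilator of the divisor classes of $W(\bar w)$. By the comparison theorem, $L_w$ and $W(\bar w)_{reg}$ have the same cohomology with finite coefficients. So (3) and (4) hold for $B_w$, with $T_w$ and $L_w$ in place of $T(Y)$ and $Y$.

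**Lemma 3.1.** *For every classical open set $N\subseteq W$, the map $H^2(\pi^{-1}N,\mathbf Q)\to H^2(N_{reg},\mathbf Q)$ is onto. Its kernel is generated by classes of exceptional divisors.*

Proof. The second statement is the Gysin sequence. For the first, normalize the intersection complex $IC$ of $W$ to equal $\mathbf Q$ on $W_{reg}$. It is a direct summand of $R\pi_*\mathbf Q$ by the decomposition theorem [3]. So it is enough to show that its cohomology with supports in $\mathrm{Sing}\,N$ vanishes in degrees $\le3$.

Let $j$ be the inclusion of a singular stratum of codimension $c$. The cosupport condition gives $\mathcal H^q(j^!IC)=0$ for $q\le c$, which suffices when $c\ge3$. By minimality, we may take the strata of codimension two to have transversal Du Val singularities. Along them $W$ is a rational homology manifold, so $j^!IC$ is concentrated in degree four. •

Let $H^2_{tr}(X)\subseteq H^2(X,\mathbf Q)$ be the Hodge substructure complementary to the divisor classes.

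**Theorem 3.2.**

*a) We have $Ш_S(A)\cong\mathrm{Hom}(M,\mathbf Q/\mathbf Z)$, where $M$ is the quotient of $T(W_{reg})$ by $\sigma_*T(S)$ and the images of all the $T_w$. Thus $Ш_S(A)$ is the direct sum of $(\mathbf Q/\mathbf Z)^r$ and the dual of the finite group $M_{tors}$, where $r=\operatorname{rank}M$.*

*b) The corank is*
$$r=\dim\ker\Big(H^2_{tr}(X)\to\prod_wH^2(\pi^{-1}(w),\mathbf Q)\Big)-\tau(S).$$

*c) We have*
$$Ш^1_S(A)\cong(\mathbf Q/\mathbf Z)^{\tau(X)-\tau(S)}\oplus\frac{H^3(W_{reg},\mathbf Z)_{tors}}{H^3(S,\mathbf Z)_{tors}}.$$

*d) If $W$ has rational singularities, then*
$$Ш_S(A)\cong(\mathbf Q/\mathbf Z)^{\tau(X)-\tau(S)}\oplus F,$$
*where $F$ consists of the classes in $H^3(W_{reg},\mathbf Z)_{tors}$ which vanish on $\sigma(S)$ and on every $L_w$.*

Proof. a) By Theorem 1.4, $Ш_S(A)$ is the kernel of
$$\mathrm{Br}(W_{reg})\to \mathrm{Br}(S)\times\prod_w B_w,$$
where the first component is $\sigma^*$. Closed points suffice, because vanishing in $B_w$ is an open condition on $w$. Now apply (3).

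b) By Lemma 3.1, the quotient of $H^2(W_{reg},\mathbf Q)$ by the divisor classes is $H^2_{tr}(X)$. Hence $\mathrm{Hom}(M,\mathbf Q)$ consists of those $h\in H^2_{tr}(X)$ with $\sigma^*h=0$ whose restriction to each $L_w$ is a rational combination of divisor classes of $W(\bar w)$.

We claim that the condition at $w$ is equivalent to $h|_{\pi^{-1}(w)}=0$. If $h$ vanishes on this fibre, it vanishes on a neighbourhood of it, and so on $L_w$. Conversely, suppose that the condition holds. By Lemma 3.1, near the fibre $h$ is a rational combination of Chern classes of analytic line bundles. These bundles are algebraic on the projective fibre, so $h|_{\pi^{-1}(w)}$ lies in $F^1$ of the mixed Hodge structure. By strictness and semisimplicity, the image of $H^2_{tr}(X)$ there is isomorphic to a direct summand of $H^2_{tr}(X)$. By the Lefschetz $(1,1)$ theorem it has no non-zero rational class in $F^1$. This proves the claim.

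The kernel displayed in b) contains the pull-back of $H^2_{tr}(S)$. So $\sigma^*$ maps it onto $H^2_{tr}(S)$, and the formula follows.

c) We have just seen that $\tau(W_{reg})=\tau(X)$. Apply Theorem 2.3 and (4), using $\sigma$ to split off the terms coming from $S$.

d) Since $R^2\pi_*\mathcal O_X=0$, each class in $H^2(\pi^{-1}(w),\mathbf Z)$ is the Chern class of an analytic line bundle near the fibre. By Artin approximation [1, Theorem 3.5], some line bundle on $X\times_WW(\bar w)$ has the same restriction to the fibre. Lemma 3.1 now shows that the divisor classes of $W(\bar w)$ span $H^2(L_w,\mathbf Q)$. Thus
$$T_w=H_2(L_w,\mathbf Z)_{tors},\qquad B_w=H^3(L_w,\mathbf Z)_{tors}.$$
The result follows from (4) and the description of $Ш_S(A)$ in the proof of a). •

**Corollary 3.3.** *If $X$ is a Miranda model, the group $G$ in (1) is dual to the quotient of*
$$\ker\big(H_2(W_{reg},\mathbf Z)\to H_2(X,\mathbf Z)\big)$$
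*by the images of the groups $H_2(L_w,\mathbf Z)_{tors}$.*

Proof. By [9, §2], $X$ is a crepant resolution of $W$, which has rational singularities. The injection in (1) is dual to a surjection $M\to T(X)/\sigma_*T(S)$, so $G$ is dual to its kernel. The displayed group is the kernel of $T(W_{reg})\to T(X)$, since divisors on $W_{reg}$ extend to $X$. It meets $\sigma_*T(S)$ trivially. It contains the image of each $T_w$, because $\mathrm{Br}(X)\to B_w$ is zero by Proposition 1.1. The assertion follows. •

*Example 3.4.* The correction in Theorem 3.2 b) is needed. As in [9, Example 2.20], pull back an elliptic K3 surface $Y\to\mathbf P^1$, here with a section, by the projection of $S=\mathbf P^2$ from a point. Over the singular point $w$ of the fibre at that point there is a divisor birational to $Y$. It appears on $X$, as it is not ruled. The structure $H^2_{tr}(X)\cong H^2_{tr}(Y)$ restricts injectively to this divisor. Thus $r=0$, although $\tau(X)-\tau(S)\ge2$.

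*Example 3.5.* Let $S$ be the strict localization of the $(s,t)$-plane at the origin $0$. Take $y^2=x^3+s^6+t^m$, with $m>1$ prime to $6$. The singularity $w$ is isolated.

Put $I_n=\mathbf Z[\theta]/(1+\theta+\dots+\theta^{n-1})$. By [20, §§8–9], $H_2(L_w,\mathbf Z)$ is the group of coinvariants of the diagonal action of $\theta$ on $I_2\otimes I_3\otimes I_6\otimes I_m$. The first three factors have coinvariants $\mathbf Z[\zeta_6]$, and the last has coinvariants $\mathbf Z/m$. The orders of these two actions are coprime, so $H_2(L_w,\mathbf Z)=(\mathbf Z/m)^2$. Theorem 2.3 gives
$$Ш_{S-\{0\}}(A)\cong(\mathbf Z/m)^2.$$
Isolated multiple fibres thus occur with arbitrarily large order. For Miranda models this group has order at most two [9, Corollary 3.2].

## §4. Models without Multiple Fibres.

Let $S$ be a non-singular quasi-projective variety. All models in this section are projective over $S$. As in [9], a fibre of $X\to S$ is *multiple* if it does not meet $X^\#$. A model is *relatively minimal* if it is $\mathbf Q$-factorial and terminal and $K_X$ is nef over $S$.

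**Theorem 4.1.** *A torsor $E$ lies in $Ш_S(A)$ if and only if it has a non-singular model without multiple fibres.*

Proof. A model without multiple fibres has sections étale locally, which proves one direction.

Conversely, choose finitely many connected affine étale schemes $V_j$ covering $S$, with points $x_j\in E(K(V_j))$. Choose $u\in K(E)$ with simple zeros at their images.

Fix $j$ and put $L=K(V_j)$. Choose $z\in L(E)$ regular at the zeros of $u$, and vanishing at $x_j$ but at no other zero of $u$. At $u=0$, the characteristic polynomial of $z$ over $L(u)$ has $0$ as a simple root. Hence $L(E)=L(u,z)$. Clearing denominators gives a relation
$$F(u,z)=cz+c'u+(\text{terms of degree}\ge2),\qquad c\ne0,$$
with coefficients in $\mathcal O(V_j)$.

Take an effective divisor $D$ on $S$ whose pull-back to each $V_j$ is at least twice the divisor of the corresponding $c$. Let $P\to S$ be the $\mathbf P^1$-bundle with affine coordinate $v=u/h$ wherever $h$ is a local equation of $D$. Let $Y$ be the normalization of $P$ in $K(E)$. Since $c^2$ divides $h$, the polynomial
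$$h^{-1}F(hv,hz'/c)=z'+c'v+\cdots$$
has regular coefficients. Near the section $v=z'=0$, it defines a scheme étale over $P_{V_j}$ and birational to $Y_{V_j}$. By Zariski's Main Theorem this scheme is open in $Y_{V_j}$. So $Y$ has no multiple fibres, and we may resolve it without changing $Y^\#$. •

We turn to relatively minimal models. By [14, Theorem 1.1], a non-singular variety projective over $S$ has a good minimal model over $S$ if it has one over a dense open subset. So every torsor has a relatively minimal model, with canonical divisor semiample over $S$.

We shall also use a standard consequence of the negativity lemma [18, 3.39 and 3.52]. Two varieties projective and birational over a base, with canonical singularities and relatively nef canonical divisors, are *crepant*: their canonical divisors agree on a common resolution.

Gluing étale-local minimal models can destroy projectivity, as Kollár observes in [17]. We avoid gluing by choosing a global linear system.

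**Theorem 4.2.** *Suppose that*

*(i) $W$ has rational singularities;*

*(ii) $A(K_{\bar s})\otimes\mathbf Q/\mathbf Z=0$ for every closed point $s$ at which $W_s$ is cuspidal.*

*Then every $E\in Ш_S(A)$ has a relatively minimal model without multiple fibres.*

Proof. *Step 1: a covering.* Let $n_0$ be the order of $E$. There is a morphism $\phi_0:E\to A$ with $\phi_0(x+a)=\phi_0(x)+n_0a$.

Let $s$ be a closed point with cuspidal fibre, and let $x\in E(K_{\bar s})$. By (ii), there are $m\ge1$ and $a\in A(K_{\bar s})$ with $m\phi_0(x)=mn_0a$. So $m\phi_0$ sends the point $x-a$ to zero. The existence of such a point is an open condition on $s$, and it persists when $m$ is replaced by a multiple. Thus one $m$ works on the whole cuspidal locus.

Put $\phi=m\phi_0$ and $n=mn_0$. Every point with cuspidal fibre now has an affine étale neighbourhood $V$ with an isomorphism $E_{K(V)}\cong A_{K(V)}$ under which $\phi=[n]$.

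*Step 2: the model.* Let $X_0$ be any relatively minimal model of $E$. The variety $W$ is Gorenstein, so by (i) it is canonical [18, 5.24]. Also $K_W$ is a pull-back from $S$. Hence $X_0$ is crepant to $W$ étale locally on $S$, and $K_{X_0}$ is numerically trivial over $S$.

The rational map $\phi:X_0\dashrightarrow W$ is defined in codimension one. Pull back a very ample line bundle $H$ from $W$. This gives a linear system without fixed components, whose general member $D_0$ is big over $S$.

By [4], for small $\epsilon>0$ the $(K_{X_0}+\epsilon D_0)$-minimal model program with scaling over $S$ terminates. It contracts no divisor, since the system has no fixed component, and each step is trivial for the canonical class. Its output $X$ is therefore again relatively minimal. The transform $D$ of $D_0$ is nef and big over $S$. By the base point free theorem, a multiple $kD$ defines a birational morphism $h:X\to Y$ over $S$, with $Y$ normal.

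*Step 3: cuspidal fibres.* Take $V$ as in Step 1. Since $X_V$ is terminal and crepant to $W_V$, every prime divisor of $W_V$ appears on $X_V$. So $W^\#_V\dashrightarrow X_V$ is an open immersion outside a subset of codimension at least two. Sections of $kD$ on $X_V$ thus give sections of $[n]^*H^k$ on all of $W^\#_V$.

Among these are the pull-backs of the sections of $H^k$, which have no common zero. Hence $W^\#_V\dashrightarrow Y_V$ is a morphism, and its fibres are contained in the fibres of the étale map $[n]:W^\#_V\to W^\#_V$. Being quasi-finite and birational, it is an open immersion.

Over this non-singular open subset of $Y_V$, a non-empty exceptional locus of $h$ would contain a divisor of positive discrepancy. The negativity lemma excludes this, because $K_X$ is numerically $h$-trivial. So $W^\#_V$ is open in $X_V$, and no fibre over $V$ is multiple.

*Step 4: the other fibres.* We use the following criterion [16, Theorem 4.54 and Corollary 4.55]. Let $f:Z\to V$ be a dominant morphism, with $Z$ normal, $K_Z$ $\mathbf Q$-Cartier and $V$ non-singular. Then $f$ is flat with semi-log canonical fibres if and only if $(Z,f^*\Sigma)$ is log canonical for every local simple normal crossing divisor $\Sigma$ on $V$.

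Over the open set where its fibres are smooth or nodal, $W$ satisfies these conditions. The second condition passes to crepant varieties. Hence $X$ is flat with reduced fibres over this set, and none of these fibres is multiple. •

**Corollary 4.3.** *Suppose that the reduced discriminant of $W$ has normal crossings. Then $Ш_S(A)$ is exactly the set of torsors having a relatively minimal model without multiple fibres. In particular, this holds whenever $A$ has a Miranda model over $S$.*

Proof. Condition (i) holds by [21, Corollary 2.4]. To check (ii), let $s$ be a closed point with $a(s)=b(s)=0$, and put $\Delta=4a^3+27b^2$.

Near $s$, a Kummer cover branched along $\Delta$ trivializes $A[3]$. Borel's extension theorem [5] on this cover shows that $a^3/\Delta$ extends to a map to $\mathbf P^1$ near $s$. If all branches of $\Delta$ at $s$ were multiplicative, then $a^3$ and $\Delta$ would be coprime. As both vanish at $s$, their quotient would be indeterminate there. So some branch is additive, and its monodromy $\gamma$ has $\det(\gamma-1)\in\{1,2,3,4\}$.

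Let $U=S(\bar s)-\{\Delta=0\}$. Rational sections of an abelian scheme over $U$ are regular. The Kummer sequence therefore embeds $A(K_{\bar s})\otimes\mathbf Q/\mathbf Z$ in $H^1(\pi_1(U),A_{tors})$. Since $\pi_1(U)$ is abelian, $\gamma-1$ is an endomorphism of the coefficients which induces zero on cohomology. So $\det(\gamma-1)$ kills this cohomology group, and its divisible subgroups are zero. This proves (ii). •

Neither hypothesis of Theorem 4.2 can be omitted. The first is even necessary.

**Proposition 4.4.** *Let $X$ be a relatively minimal model of $E\in Ш_S(A)$. If $X$ has no multiple fibres, then $K_X$ is $\mathbf Q$-linearly equivalent to a pull-back from $S$. Whenever $K_X$ has this form, $W$ has rational singularities.*

Proof. A multiple of $K_X$ defines a factorization $X\to S'\to S$, with $S'$ normal and birational to $S$. If there are no multiple fibres, then $S'\to S$ has sections étale locally, so it is an isomorphism. This proves the first assertion.

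For the second, pass to an étale open $V$ over which $X_V$ is birational to $W_V$ and the canonical sheaf of $W_V$ has a generator $\omega$. On $X_V$, the divisor of $\omega$ is vertical and $\mathbf Q$-linearly equivalent to a pull-back. It is therefore itself the pull-back of a $\mathbf Q$-divisor on $V$. Over points of codimension one, $X_V$ is the minimal regular model, which is crepant over the minimal Weierstrass model. So this divisor is zero. Thus $W_V$ has the same discrepancies as $X_V$. It is canonical, hence has rational singularities. •

*Example 4.5.* Let $S=\operatorname{Spec}\mathbf C[s,t,(1+s)^{-1}]$, and let $X$ be the double cover of $\mathbf P^1\times S$ given by
$$y^2=(sx-t)(x^3-1)+s^2(1+s).$$
Its generic fibre $E$ has the point $x=t/s$, $y=s\sqrt{1+s}$ over an étale double cover of $S$. So $E\in Ш_S(A)$, where $A$ is its jacobian.

The only singularities of $X$ are the three ordinary double points $x^3=1$, $y=s=t=0$, and $K_X$ is trivial. Consider the projection $p:X\to\mathbf P^1$. Where $x^3\ne1$ and $x\ne\infty$ we can solve for $t$, so this part of $X$ is open in $\mathbf A^3$. The other four fibres of $p$ are $y^2=s^2(1+s)$, three times, and $y^2=s$. All are integral. Hence the class group of $X$ is generated by the relatively ample Cartier class $p^*\mathcal O(1)$.

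It follows that $X$ is relatively minimal. Any other relatively minimal model is isomorphic to $X$ in codimension one, with proportional ample class, and so equals $X$. But the fibre over $s=t=0$ is the double line $y^2=0$. Thus $E$ has no relatively minimal model without multiple fibres, although $W$ has rational singularities by Proposition 4.4.

## §5. An Application.

The jacobian of a non-singular genus one threefold often has nodes with no projective small resolution. Căldăraru [6] studied such jacobians through analytic small resolutions.

Jaramillo Duque, Kashani-Poor and Schimannek [15] consider a class of nodal Calabi–Yau threefolds which they call almost generic. Among their conjectures is that the torsion in $H^3$ of a small resolution is $Ш_S(A)$ for the Weierstrass model, and $Ш_S(A)/\langle E\rangle$ for the model of a torsor $E$. These two identifications hold for all tight models of the following kind.

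**Theorem 5.1.** *Let $S$ be a non-singular projective rational surface, and let $X$ be a tight model of $E\in WC(A)$. Suppose that $X$ has only ordinary double points and that $H^2(X,\mathcal O_X)=0$. Then every analytic small resolution $\hat X$ satisfies*
$$H^3(\hat X,\mathbf Z)_{tors}\cong Ш_S(A)/\langle E\rangle.$$

Proof. The link of a node $x$ is $S^2\times S^3$, and its second cohomology is generated by a divisor class of the strict localization. So $B_x=0$ by (3).

Since $S$ is rational, $\mathrm{Br}(S)=0$. The group $H^3(S,\mathbf G_m)$ is torsion [13, II 1.4] and $H^3(S,\mu_n)=0$ for all $n$, so $H^3(S,\mathbf G_m)=0$. Theorem 1.4 a) now gives
$$\mathrm{Br}(X_{reg})\cong Ш_S(A)/\langle E\rangle.$$

Let $\nu$ be the number of nodes. The Gysin sequence for the exceptional curves gives $H^2(\hat X,\mathbf Z)\cong H^2(X_{reg},\mathbf Z)$ and an exact sequence
$$0\to H^3(\hat X,\mathbf Z)\to H^3(X_{reg},\mathbf Z)\to\mathbf Z^\nu.$$
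The blow-up $\tilde X$ of the nodes is projective, dominates $\hat X$, and has $H^2(\tilde X,\mathcal O)=0$. Hence $H^2(X_{reg},\mathbf Q)$ is spanned by divisor classes. By (4),
$$\mathrm{Br}(X_{reg})=H^3(X_{reg},\mathbf Z)_{tors}=H^3(\hat X,\mathbf Z)_{tors}.\qquad\bullet$$
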